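\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ab}{\bar\alpha}
\newcommand{\aem}{\alpha_{em}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}
\begin{document}

\title{COLOUR DIPOLES and a LOWER BOUND on SATURATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the nonlinear term in the leading-logarithmic evolution of the proton structure function is bounded below by the Compton and diffractive cross-sections. The proof needs no model of the dipole cross-section and no mean-field or large-$N_c$ approximation. At this accuracy the HERA data already require a sizeable saturation term: for $3\alpha_s/\pi=0.2$, $x=3\times10^{-4}$ and $Q^2\approx3$~GeV$^2$ it is at least about a sixth of the measured slope $\partial F_2/\partial\ln(1/x)$.
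\end{abstract}

\section{Dipoles and Wilson lines}

At small $x$ a photon scatters by way of a $q\bar q$ pair whose transverse positions $x_1,x_2$ stay fixed while it crosses the proton~\cite{dipole}. A quark at $x_i$ acquires a Wilson line $V_i\in SU(3)$. The dipole amplitude and cross-section are
\begin{equation}
N_{ij}=1-\tfrac13\,\mathrm{tr}\,V_iV_j^\dagger ,\qquad
\sigma(r)=2\int\dd^2x_2\,\RE\av{N_{12}} ,
\end{equation}
where $r_{ij}=|x_i-x_j|$ and $r=r_{12}$. The brackets denote an average over the colour fields of the proton. We assume only that this is a rotationally invariant probability average, that $\sigma(r)$ is continuous, and that the cross-sections below are finite.

We take three massless flavours and transverse photons. Let $z$ be the momentum fraction of the quark, and put
\[
\epsilon^2=z(1-z)Q^2,\qquad b=zx_1+(1-z)x_2,\qquad
\dd\nu=\tfrac32[z^2+(1-z)^2]\,\dd z ,
\]
so that $\int\dd\nu=1$. The absorptive, helicity-conserving Compton amplitudes at $t=-q^2$ are~\cite{nonforward}
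\begin{equation}\label{amp}
A_j(q)=\frac{4\aem}{3\pi^2}\int\dd\nu\,\dd^2x_1\dd^2x_2\,
e^{iq\cdot b}\,\frac{f_j(\epsilon r)}{r^2}\,\RE\av{N_{12}},
\qquad \frac{\dd\sigma_j}{\dd t}=\frac{|A_j|^2}{16\pi}.
\end{equation}
Here $f_\gamma(u)=uK_1(u)$ describes deeply virtual Compton scattering (DVCS), and $f_T=f_\gamma^2$ describes $\gamma^*p\to\gamma^*p$. The transverse structure function is $F_T=Q^2A_T(0)/4\pi^2\aem$, and the squared photon wave function, integrated over $z$, is
\begin{equation}
\Psi(r)=\frac{2\aem}{3\pi^2}\frac{w(r)}{r^2},\qquad w(r)=\int\dd\nu\,f_T(\epsilon r).
\end{equation}

In the leading-logarithmic approximation the dependence on $Y=\ln(1/x)$ follows from Balitsky's equation~\cite{balitsky},
\begin{equation}\label{bal}
\partial_Y\av{N_{12}}=\int\frac{\dd^2x_3}{2\pi}\,K\,
\av{N_{13}+N_{32}-N_{12}-N_{13}N_{32}},\qquad
K=\frac{\ab\,r_{12}^2}{r_{13}^2r_{23}^2},
\end{equation}
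with $\ab=3\alpha_s/\pi$. The linear terms give BFKL evolution and the last term is the saturation effect. It lowers $\partial F_T/\partial Y$ by
\begin{equation}\label{delta}
\Delta(Q^2)=\frac{Q^2}{4\pi^3\aem}\int\dd^2x_1\dd^2x_2\dd^2x_3\,
\Psi(r_{12})\,K\,\RE\av{N_{13}N_{32}} .
\end{equation}

Forshaw, Kerley and Shaw~\cite{fks} fitted $\sigma(r)$ with two pomerons. They concluded that HERA does not call for saturation, and argued from an extrapolation of the fit that the proposed THERA collider would. We address the same question without a fit, by bounding $\Delta$ from below with observables. The results are (\ref{main}), (\ref{diff}) and (\ref{cumul}).

\section{The dipole cross-section}

The unitarity of the Wilson lines has three consequences that we need. Write $(U,W)=\frac13\mathrm{tr}\,UW^\dagger$, so that $2\RE N_{ij}=\|V_i-V_j\|^2$.

First, choose the eigenphases $\theta_k$ of $V_iV_j^\dagger$ to sum to zero and put $s_k=\sin(\theta_k/2)$. Then $3\RE N_{ij}=2\sum s_k^2$, while $3|\IM N_{ij}|=4|s_1s_2s_3|\le2(s_1^2+s_2^2)$. Thus $|\IM N_{ij}|\le\RE N_{ij}$, and in every field configuration
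\begin{equation}\label{pos}
\RE(N_{13}N_{32})\ge0 .
\end{equation}
Longitudinal photons and heavy quarks therefore only add to the nonlinear term, so a lower bound on $\Delta$ is also one for $F_2$. The same positivity lets us cut off $r_{13}$ and $r_{23}$ at both ends and remove the cut-offs by monotone convergence. This justifies the changes in the order of integration in Section~3.

Second, label the sides of a triangle by $\xi_1=N_{32}$, $\xi_2=N_{13}$ and $\xi_3=N_{21}$. Since $(V_1-V_3,V_2-V_3)=\xi_1+\xi_2-\xi_3^*$, the Schwarz inequality gives $|\xi_1+\xi_2-\xi_3^*|^2\le4\,\RE\xi_1\,\RE\xi_2$. On expansion this becomes
\begin{equation}\label{heron}
2\,\RE(\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_1)\ge|\xi_1|^2+|\xi_2|^2+|\xi_3|^2 .
\end{equation}

Third, for any points $y_k$ and real $c_k$ with $\sum c_k=0$,
\[
\sum_{k,l}c_kc_l\,\sigma(|y_k-y_l|)
=-2\int\dd^2x\,\Big\langle\Big\|\sum_kc_kV(x+y_k)\Big\|^2\Big\rangle\le0 .
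\]
By the L\'evy--Khintchine theorem~\cite{levy}, a continuous radial function on the plane which has this property and vanishes at the origin is a positive superposition of the functions $1-J_0(kr)$ and their limiting form $r^2$. This is the Fourier positivity studied in Ref.~\cite{gp}.

We use it to limit the size of the dipoles that contribute to (\ref{amp}). The weights have the representation
\begin{equation}\label{spec}
f_j(u)=\int_0^\infty\dd\kappa\,p_j(\kappa)J_0(u\sqrt\kappa),\qquad
p_\gamma=\frac1{(1+\kappa)^2},\qquad
p_T=\int_0^1\frac{2\beta\,\dd\tau}{(1+\beta\kappa)^3},
\end{equation}
where $\beta=\tau(1-\tau)$. The formula for $p_\gamma$ is a standard Hankel transform. That for $p_T$ is its two-dimensional convolution square, evaluated with a Feynman parameter. Both are decreasing probability densities. Both are also log-convex, since a mixture of log-convex functions is log-convex. Hence
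\begin{equation}
-p_j'\le\mu_jp_j,\qquad \mu_j=-p_j'(0)/p_j(0),\qquad \mu_\gamma=2,\quad\mu_T=\tfrac35 .
\end{equation}
Now define
\[
U(\kappa)=\int_0^\infty\!\dd u\,u f_j\,[1-J_0(u\sqrt\kappa)],\qquad
X(\kappa)=\int_0^\infty\!\frac{\dd u}{u}f_j\,[1-J_0(u\sqrt\kappa)] .
\]
Inverting (\ref{spec}) gives $U=2[p_j(0)-p_j(\kappa)]$. The integral $\int_0^\infty J_0(au)J_1(cu)\,\dd u=\theta(c-a)/c$ gives $X'=(2\kappa)^{-1}\int_0^\kappa p_j\ge p_j/2$. Thus $U'\le4\mu_jX'$, and so $U\le4\mu_jX$. By superposition, for every $\epsilon$,
\begin{equation}\label{size}
\int\frac{\dd r}{r}\,(\epsilon r)^2f_j(\epsilon r)\,\sigma(r)\le
4\mu_j\int\frac{\dd r}{r}\,f_j(\epsilon r)\,\sigma(r).
\end{equation}

\section{Compton scattering}

For each field configuration define
\begin{equation}
n(k,x_3)=\int\frac{\dd^2x_1}{2\pi r_{13}^2}\,e^{ik\cdot(x_1-x_3)}N_{13},\qquad
G(k)=\int\dd^2x_3\,\av{|n(k,x_3)|^2}.
\end{equation}
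The factor $r_{12}^2$ in $K$ cancels the one in $\Psi$, and $N_{32}=N_{23}^*$. Inserting (\ref{spec}) in (\ref{delta}) therefore turns the nonlinear term into an average of squares:
\begin{equation}\label{square}
\Delta(Q^2)=\frac{2\ab Q^2}{3\pi^3}\int\dd\nu\int\dd\kappa\;p_T(\kappa)\,G(\epsilon\sqrt\kappa).
\end{equation}
For a homogeneous target in the mean-field approximation this reduces to Kovchegov's quadratic term~\cite{kov}, folded with the photon wave function as in Ref.~\cite{soyez}. In the form (\ref{square}) it includes all fluctuations, the impact parameter dependence and the odderon.

If $k^2=\epsilon^2\kappa$ is used as the integration variable, $Q^2$ appears only in $p_T(k^2/\epsilon^2)$, which increases with $Q^2$. So at fixed $x$, \emph{$\Delta$ is a non-decreasing function of $Q^2$}. In particular it is not power suppressed.

Next introduce the profile of the Compton amplitude in the position of the antiquark,
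\begin{equation}
\rho_j(x_2)=\int\dd\nu\,\dd^2x_1\,\frac{f_j(\epsilon r)}{2\pi r^2}\RE\av{N_{12}}
=\int\dd\nu\,\dd\kappa\;p_j(\kappa)\,\RE\av{n(k,x_2)} .
\end{equation}
In the last expression $|k|=\epsilon\sqrt\kappa$ and the direction of $k$ is averaged. Apply the Schwarz inequality to the joint average over $z$, $\kappa$, this direction and the fields, and then integrate over $x_2$. Comparison with (\ref{square}) gives
\begin{equation}\label{cs}
\Delta(Q^2)\ge\frac{2\ab Q^2}{3\pi^3C_j}\int\dd^2x\,\rho_j^2,\qquad
C_j=\int_0^\infty\dd\kappa\,\frac{p_j^2}{p_T}.
\end{equation}

Clearly $C_T=1$. To bound $C_\gamma$, let $I(\kappa)=\int_0^1\dd\tau/(1+\beta\kappa)$. This elementary integral obeys $\kappa(\kappa+4)I'=2-(\kappa+2)I$, and Jensen's inequality gives $I\ge6/(6+\kappa)$. Therefore
\begin{equation}\label{pT}
p_T=-(\kappa I)''=\frac{2\kappa-4+4(\kappa+1)I}{\kappa(\kappa+4)^2}
\ge\frac{2(\kappa+16)}{(\kappa+6)(\kappa+4)^2}\ge\frac{2}{\kappa^2+4\kappa+6},
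\end{equation}
and $C_\gamma\le\int\dd\kappa\,(3+2\kappa+\kappa^2/2)(1+\kappa)^{-4}=3/2$.

Experiment measures the profile in $b$, not in $x_2$, and it remains to relate the two. The weight $f_j\RE\av{N_{12}}/r^2$ is non-negative and symmetric in $x_1,x_2$. In the Fourier transform $\hat\rho_j(q)$ we may thus replace $\cos q\cdot x_2$ by $z\cos q\cdot x_1+(1-z)\cos q\cdot x_2$. By Taylor's theorem about $b$, this differs from $\cos q\cdot b$ by at most $\frac12z(1-z)[q\cdot(x_1-x_2)]^2$. Averaged over the direction of $q$, the error is at most $|t|(\epsilon r)^2/4Q^2$. Hence (\ref{size}) gives
\begin{equation}
\Big|\frac{8\aem}{3\pi}\hat\rho_j(q)-A_j(q)\Big|\le\mu_j\frac{|t|}{Q^2}A_j(0).
\end{equation}
Finally, $\int\dd^2x\,\rho_j^2=(4\pi)^{-1}\int\dd|t|\,|\hat\rho_j|^2$. With $[\,\cdot\,]_+$ denoting the positive part, put
\begin{equation}\label{Sigma}
\Sigma_j=\int_0^\infty\dd|t|\left[\Big(\frac{\dd\sigma_j}{\dd t}\Big)^{1/2}
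-\mu_j\frac{|t|}{Q^2}\Big(\frac{\dd\sigma_j}{\dd t}\Big)^{1/2}_{t=0}\right]_+^2 .
\end{equation}
Then (\ref{cs}) yields our main result,
\begin{equation}\label{main}
\boxed{\;\Delta(Q^2)\ge\frac{\ab\,Q^2\,\Sigma_\gamma}{4\pi\aem^2},\qquad
\Delta(Q^2)\ge\frac{3\ab\,Q^2\,\Sigma_T}{8\pi\aem^2}.\;}
\end{equation}
The quantity $\Sigma_\gamma$ is the DVCS cross-section, less a correction which is itself measured. Restricting the range of $t$ can only lower it.

A measurement at one virtuality also constrains every other. For $\Delta(\lambda Q^2)$ the same argument applies with $p_\gamma(\kappa)$ replaced by $\lambda p_\gamma(\lambda\kappa)$, and (\ref{pT}) gives $C_\gamma\le\lambda+1/3+1/(6\lambda)$. Thus
\begin{equation}
\Delta(\lambda Q^2)\ge\frac{\lambda^2}{\lambda^2+\lambda/3+1/6}\;
\frac{3\ab\,Q^2\,\Sigma_\gamma(Q^2)}{8\pi\aem^2}.
\end{equation}

The second coefficient in (\ref{main}) is the best possible, and the first is within a factor $3/2$ of the best. To see this, let $g$ be a smooth radial function of compact support and $\theta(x)=g(x)/\sqrt{\ln(P/Q)}$. In an $SU(2)$ subgroup with Pauli matrices $\tau_a$, take
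\[
V=\cos\theta+i\sin\theta\,(\tau_1\cos P\!\cdot\!x+\tau_2\sin P\!\cdot\!x),
\]
where the vector $P$ has a random direction. Then
\[
N_{13}=\tfrac23\big[1-\cos(\theta_1-\theta_3)+\sin\theta_1\sin\theta_3\,\{1-\cos P\!\cdot\!(x_1-x_3)\}\big].
\]
As $P\to\infty$, the region $r_{13}<\delta$ gives the measure $N_{13}\dd^2x_1/2\pi r_{13}^2$ a mass $\frac23g(x_3)^2+O(\delta)$. Elsewhere $N_{13}=O(1/\ln P)$, and it vanishes unless $x_1$ or $x_3$ is in the support of $g$. These parts drop out of (\ref{amp}) and (\ref{delta}), because $\int\dd\nu f_j(\epsilon r)=O(r^{-2})$ at large $r$. In the limit $\rho_j=\frac23g^2$, $A_j=8\aem\hat\rho_j/3\pi$, and $\Delta=3\ab Q^2\sigma_j/8\pi\aem^2$, where $\sigma_j$ is the cross-section integrated over $t$. Dilating $g$ makes $\Sigma_j/\sigma_j\to1$, which proves the claim.

\section{Diffraction}

A second bound depends much less on the form of the kernel. Let $\Psi$ and $K$ be any non-negative functions of the sides, with $K$ symmetric in $r_{13}$ and $r_{23}$. This allows for quark masses, a running coupling and infrared cut-offs.

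A triangle enters (\ref{delta}) with three values of $\Psi K$, one for each choice of the parent dipole. Call the smallest of them $M$. Average the integrand of (\ref{delta}) over the three choices. By (\ref{pos}) each weight may be lowered to $M$, after which (\ref{heron}) applies. Using the symmetry of $M$ once more, we find
\begin{equation}\label{general}
\Delta\ge\frac{Q^2}{8\pi^3\aem}\int\dd^2x_1\dd^2x_2\,\av{|N_{12}|^2}\int\dd^2x_3\,M .
\end{equation}
This is to be compared with the Good--Walker formula~\cite{gw} for diffractive $q\bar q$ production, proton dissociation included:
\begin{equation}
F_T^D=\frac{Q^2}{4\pi^2\aem}\int\dd^2x_1\dd^2x_2\,\Psi(r)\av{|N_{12}|^2}.
\end{equation}

We now evaluate (\ref{general}) for the $\Psi$ and $K$ of Section~1. The function $w$ decreases. With $a=z(1-z)$,
\[
r^2w(r)=3r^2\int_0^{1/4}\dd a\,\frac{1-2a}{\sqrt{1-4a}}\,f_T(Qr\sqrt a).
\]
The fraction in the integrand increases from 1 and has mean $4/3$, while $f_T$ decreases. Chebyshev's integral inequality then gives $m\le r^2w\le\frac43m$, where $m(r)=3\int_0^{r^2/4}\dd v\,f_T(Q\sqrt v)$ is increasing. Hence $s^2w(s)\ge\frac34r^2w(r)$ for $s>r$, and $s^2w(s)\ge s^2w(r)$ for $s\le r$. If $\ell$ is the shortest side, it follows that
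\begin{equation}\label{M}
M=\frac{2\aem\ab}{3\pi^2}\,\frac{\min_{i<j}r_{ij}^2w(r_{ij})}{r_{12}^2r_{13}^2r_{23}^2}
\ge\eta\,\ab\,\Psi(r)\,\frac{\ell^2}{r_{13}^2r_{23}^2},
\end{equation}
with $\eta=1$ when $r$ is the longest side and $\eta=3/4$ otherwise.

To integrate over $x_3$, set $r=1$ and use polar coordinates $(s,\theta)$ about $x_1$. By symmetry we take $r_{23}<r_{13}$ and double the result. Then $r$ is the longest side for $1/(2\cos\theta)<s<1$, and the middle side for $1<s<2\cos\theta$. In both regions $\ell^2/r_{13}^2r_{23}^2=1/s^2$, whose integral is
\[
L=\int_{-\pi/3}^{\pi/3}\dd\theta\,\ln(2\cos\theta)=\mathrm{Cl}_2(\pi/3)=1.0149\ldots
\]
The inversion $s\to1/s$ maps the region where $r$ is shortest onto the mirror image of the first region, so it too gives $L$. Altogether $\int\dd^2x_3\,M\ge2L(1+\frac34+\frac34)\,\ab\,\Psi$, and
\begin{equation}\label{diff}
\boxed{\;\Delta\ge\frac{5L}{2\pi}\,\ab\,F_T^D\ge0.8\,\ab\,F_T^D .\;}
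\end{equation}

If the coupling runs with the parent dipole or with the smallest dipole, and increases with size, then (\ref{M}) holds with $\ab(\ell)$. The region where $r$ is shortest then gives (\ref{diff}) with coefficient $3L/4\pi>0.24$ and with $\ab(r)$ inside the integral for $F_T^D$.

\section{Energy dependence}

The effect accumulates as the energy rises. Put $\phi(k)=\int\dd^2x\,\RE\av{n(k,x)}$, so that $F_T$ is given by (\ref{square}) with $\ab G$ replaced by $\phi$. Equation (\ref{bal}) implies $\partial_Y\phi=\ab(\chi\phi-G)$, where the BFKL operator is~\cite{kov}
\[
(\chi\phi)(k^2)=\int_0^1\frac{\dd v}{1-v}\Big[\frac{\phi(k^2/v)}{v}+\phi(vk^2)-2\phi(k^2)\Big].
\]
Let $\phi^{lin}$ solve the linear equation and agree with $\phi$ at $Y_0$. In this section we also assume that $k\phi$ and $kG$ stay bounded, so that the BFKL Green function can be applied. Then
\[
\phi^{lin}-\phi=\ab\int_{Y_0}^Y\dd Y'\,e^{\ab(Y-Y')\chi}\,G(Y').
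\]
The operator $e^{s\chi}$ preserves positivity, since the off-diagonal weights in $\chi$ are positive.

By (\ref{spec}), the measure $p_T\dd\kappa$ is a mixture of the measures $h(y)\,\dd y/y$, with $y=\beta k^2/\epsilon^2$ and $h=2y/(1+y)^3$. The adjoint of $\chi$ acts on $h$ as
\begin{align*}
\frac{\chi^\dagger h}{h}&=\int_0^1\frac{\dd v}{1-v}
\Big[\frac{(1+y)^3}{(1+vy)^3}+\frac{v^2(1+y)^3}{(v+y)^3}-2\Big]\\
&=\ln\frac{(1+y)^2}{y}+2y+\frac{y^2}{2}-\frac32 .
\end{align*}
For $y\ge\frac12$ this is at least $\ln4-\frac12$. For $y\le\frac12$ we use $2\ln(1+y)\ge2y-y^2$ to bound it below by $-\ln y+\frac{15}{4}y-\frac32\ge\ln\frac{15}{4}-\frac12$. Both numbers exceed $4/5$. Hence $e^{s\chi^\dagger}h\ge e^{4s/5}h$, and since $G\ge0$,
\begin{equation}\label{cumul}
F_T^{lin}(Y)-F_T(Y)\ge\int_{Y_0}^Y\dd Y'\,e^{4\ab(Y-Y')/5}\,\Delta(Y')
\end{equation}
for every initial condition.

\section{Saturation}

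We now insert published data. At $W=104$~GeV and $Q^2\approx3.25$~GeV$^2$, ZEUS~\cite{zeus} find $\sigma_\gamma\approx21.3$~nb. The $t$ dependence is exponential, with slope $B=4.5\pm1.3\pm0.4$~GeV$^{-2}$. The cross-section rises as $W^{0.52\pm0.09}$ for $40<W<170$~GeV. We use the exponential fit and keep only $|t|<2/B$, which is below the upper end of the measured range. With $\zeta=4/BQ^2=0.274$,
\[
\frac{\Sigma_\gamma}{\sigma_\gamma}\ge2\int_0^1\dd s\,(e^{-s}-\zeta s)^2
=0.865-1.057\,\zeta+\tfrac23\zeta^2\approx0.625 .
\]
Since $\sigma_\gamma/\aem^2=1.03$~GeV$^{-2}$, the first bound in (\ref{main}) gives $\Delta\ge0.166\,\ab$, with an experimental error of roughly 15\%.

The measured cross-section also contains contributions omitted from (\ref{amp}), chiefly the real part and charm. We lower the bound by a quarter to allow for them. This allowance is an estimate and not part of the proof. For comparison we use the H1 fit $F_2=0.180\,x^{-0.179}$ at $Q^2=3.5$~GeV$^2$~\cite{h1}. Table~1 shows the outcome for $\ab=0.2$, which is smaller than the running coupling at this scale.

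\begin{table}[htb]
\centering
\begin{tabular}{ccccc}
\hline
$W$ (GeV) & $x$ & $\Delta/\ab$ & $\Delta/(\partial F_2/\partial Y)$ & $(F_T^{lin}-F_T)/F_2$\\
\hline
104 & $3\times10^{-4}$ & 0.12 & 18\% & 5\%\\
170 & $1\times10^{-4}$ & 0.16 & 19\% & 8\%\\
1000 & $3\times10^{-6}$ & 0.40 & 26\% & 22\%\\
\hline
\end{tabular}
\caption{Lower bounds at $Q^2\approx3.25$~GeV$^2$, for central values of the data and constant $B$. Linear evolution is started at $W=40$~GeV. The last row assumes that the measured power laws continue to the THERA energy.}
\end{table}

Previous assessments have rested on particular parametrisations. After Ref.~\cite{fks}, Forshaw and Shaw~\cite{fs} found that newer data favour a saturating version of that model. M\"antysaari and Zurita~\cite{mz} fitted the combined HERA data equally well with and without saturation. The data have also been described by resummed linear evolution~\cite{ball} and confronted with nonlinear evolution at next-to-leading order~\cite{cm}. A recent comparison of linear and nonlinear evolution, for one initial condition and a regulated kernel, found only small differences at HERA~\cite{prv}. None of these sets a limit on how small the nonlinear term can be.

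The closest antecedents of (\ref{main}) and (\ref{diff}) are the Gribov--Levin--Ryskin term, which needs an assumed correlation radius~\cite{glr}, and the estimate of absorptive corrections from diffractive data through the AGK cutting rules~\cite{mrw}. Both treat two-pomeron exchange approximately. The inequalities derived here hold at any field strength and contain no unknown radius. Model-independent bounds in the dipole picture were obtained for ratios of structure functions by Ewerz and Nachtmann~\cite{en}, but we know of none for the nonlinear term.

Our conclusions have three limits.
\begin{itemize}
\item They hold within (\ref{amp}) and (\ref{bal}). Higher orders and skewing are not controlled, and a kernel that suppresses long-distance gluon emission would reduce $\Delta$. For modified non-negative kernels we have only (\ref{general}).
\item They do not exclude a linear fit whose input and coupling are adjusted to absorb $\Delta$. Also, the leading-logarithmic linear term overshoots the measured slope, so $\Delta$ is a smaller fraction of that term than of the slope.
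\item They bound the nonlinear term but do not show that the proton is black. In the example of Section~3, $N_{ij}$ is small everywhere.
\end{itemize}

Within these limits, the need for saturation no longer rests on an extrapolation to THERA. Any colour field of the proton that reproduces the Compton cross-section measured at HERA already generates a nonlinear term there of at least about a sixth of the observed rate of rise of $F_2$, for $\ab=0.2$. If the measured power laws persist, this lower bound grows to about a quarter at $W=1$~TeV.

\begin{thebibliography}{99}
\bibitem{dipole} N.N. Nikolaev and B.G. Zakharov, Z. Phys. C49 (1991) 607; A.H. Mueller, Nucl. Phys. B415 (1994) 373.
\bibitem{nonforward} J. Bartels, K. Golec-Biernat and K. Peters, hep-ph/0301192; Y. Hatta, B.-W. Xiao and F. Yuan, Phys. Rev. D95 (2017) 114026.
\bibitem{balitsky} I. Balitsky, Nucl. Phys. B463 (1996) 99.
\bibitem{fks} J. Forshaw, G. Kerley and G. Shaw, \emph{Colour dipoles and saturation}, hep-ph/0007257.
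\bibitem{levy} C. Berg and G. Forst, \emph{Potential Theory on Locally Compact Abelian Groups} (Springer, 1975).
\bibitem{gp} B.G. Giraud and R. Peschanski, arXiv:1604.01932.
\bibitem{kov} Yu.V. Kovchegov, Phys. Rev. D60 (1999) 034008; D61 (2000) 074018. For the impact parameter dependent mean-field equation see C. Marquet and G. Soyez, hep-ph/0504080.
\bibitem{soyez} J.T. de Santana Amaral, M.B. Gay Ducati, M.A. Betemps and G. Soyez, Phys. Rev. D76 (2007) 094018.
\bibitem{gw} M.L. Good and W.D. Walker, Phys. Rev. 120 (1960) 1857.
\bibitem{zeus} ZEUS Collaboration, JHEP 05 (2009) 108, arXiv:0812.2517.
\bibitem{h1} H1 Collaboration, hep-ex/0108035, Table 2.
\bibitem{fs} J.R. Forshaw and G. Shaw, JHEP 12 (2004) 052.
\bibitem{mz} H. M\"antysaari and P. Zurita, arXiv:1804.05311.
\bibitem{ball} R.D. Ball et al., Eur. Phys. J. C78 (2018) 321.
\bibitem{cm} C. Casuga and H. M\"antysaari, arXiv:2604.22332.
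\bibitem{prv} J. Penttala, C. Royon and J. Vierros, arXiv:2609.01163.
\bibitem{glr} L.V. Gribov, E.M. Levin and M.G. Ryskin, Phys. Rept. 100 (1983) 1; A.H. Mueller and J.W. Qiu, Nucl. Phys. B268 (1986) 427.
\bibitem{mrw} A.D. Martin, M.G. Ryskin and G. Watt, hep-ph/0406225.
\bibitem{en} C. Ewerz and O. Nachtmann, Phys. Lett. B648 (2007) 279.
\end{thebibliography}

\end{document}
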